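\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\gG}{\gamma_{\mathrm{GNS}}}
\newcommand{\gK}{\gamma_{\mathrm{KMS}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

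\title{Optimal Entropy Decay for Bimodule Quantum Markov Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the complete modified logarithmic Sobolev constant $\alpha_c$ of a relatively ergodic bimodule quantum Markov semigroup with a faithful invariant state. In terms of its GNS gap, its KMS gap and the index $C$ of its equilibrium expectation,
\[
\frac1{\gG}\le\frac1{\alpha_c}\le\frac{1}{(1-\eps)^2\gG}+\frac2\theta\cdot\frac{1+\log(C/\eps^2)}{\gK},\qquad 0<\eps<1.
\]
Here $\theta=2$ in general, $\theta=\pi$ under KMS symmetry, and $\theta=4$ under GNS symmetry. We show that each of these three constants is optimal. As a consequence, the logarithmic Sobolev and Talagrand inequalities of Wu and Zhao, taken relative to the equilibrium density, hold without the intertwining property.
\end{abstract}

\maketitle

\section{Introduction}

For a finite Markov chain, the spectral gap controls the decay of relative entropy up to the logarithm of the smallest stationary weight \cite{DSC96}. The proof compares the entropy production with the energy of the square root of a density. The constant in this comparison is $2$ in general and $4$ for reversible chains.

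For a quantum Markov semigroup one asks for a decay $e^{-2\alpha t}$ that persists in the presence of an arbitrary reference system. The best such $\alpha$ is the complete modified logarithmic Sobolev constant $\alpha_c$. There are now two standard symmetries and two spectral gaps $\gG\le\gK$ \cite{Wir26}. The classical proof is unavailable, because the $L^2$ logarithmic Sobolev inequality and the Rothaus lemma fail for matrix-valued functions \cite{GJLL}.

Wu and Zhao \cite{WZ25} introduced bimodule quantum Markov semigroups on a finite inclusion $\cN\subset\cM$, together with a bimodule GNS symmetry much weaker than detailed balance. They obtained logarithmic Sobolev and Talagrand inequalities under the intertwining property of Carlen and Maas \cite{CM17}. That property is studied further in \cite{JWW26}.

Without intertwining, the known general bounds involve the complete Pimsner--Popa index $C$. Gao, Junge, LaRacuente and Li \cite{GJLL}, improving \cite{GR22}, proved $\alpha_c^{-1}\le2\log(10C)/\gG$ under GNS symmetry. Gao and Guo \cite{GG26a,GG26b} removed the symmetry in finite dimensions, with the bound $\frac{4}{1-\log2}(1+\log C)/\gG$. Liu, Wan and Wu \cite{LWW26b} obtained $(\log C+2.382)/\gG$ for trace-preserving bimodule semigroups on finite factors, and showed that the order $\log C$ is necessary. For KMS symmetric semigroups in finite dimensions, Gao and Wang \cite{GW26} replaced the index by a hyperboundedness hypothesis.

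In this paper we determine the optimal leading constants. We prove (Theorem \ref{thm:main}) that
\begin{equation}\label{eq:main}
\frac1{\gG}\le\frac1{\alpha_c}\le\frac{1}{(1-\eps)^2\gG}+\frac2\theta\cdot\frac{1+\log(C/\eps^2)}{\gK},\qquad0<\eps<1,
\end{equation}
where
\begin{equation}\label{eq:theta}
\theta=\begin{cases}2&\text{in general},\\ \pi&\text{under KMS symmetry},\\ 4&\text{under GNS symmetry}.\end{cases}
\end{equation}
Intertwining, trace preservation, factoriality and finite dimensionality are not assumed. Unlike the index bounds above, \eqref{eq:main} divides $\log C$ by the larger gap. In particular $\alpha_c/\gG\to1$ whenever $\gG(1+\log C)/\gK\to0$. None of the constants $2,\pi,4$ can be increased (Theorem \ref{thm:sharp}). We also show that every relatively ergodic bimodule GNS symmetric semigroup satisfies a complete logarithmic Sobolev inequality (Corollary \ref{cor:bimodule}) and a Talagrand inequality (Theorem \ref{thm:talagrand}).

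The main new tool is a substitute for the Rothaus lemma (Theorem \ref{thm:reg}). Adding to a density a multiple of the conditional variance of its square root makes it uniformly close to its equilibrium and does not increase the entropy production. The entropy lost is controlled by a determinant inequality. The closest earlier devices are the mixing with the equilibrium density in \cite{GG26b} and the square-root remainder in \cite{GW26}.

Section \ref{sec:prelim} fixes the setting, and Section \ref{sec:reg} proves the regularization theorem. Section \ref{sec:ep} bounds the entropy production by each of the two gaps. The functional inequalities are derived in Section \ref{sec:main}, and Section \ref{sec:sharp} contains the examples that prove optimality.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bimodule Semigroups}

Let $\cN\subsetneq\cM$ be finite von Neumann algebras with finite-dimensional centers. Let $\tau$ be a faithful normal tracial state on $\cM$, and suppose that the $\tau$-preserving conditional expectation $\bE_\cN$ has a finite Pimsner--Popa basis \cite{PP86}. The bounded $\cN$-bimodule maps on $\cM$ form a finite-dimensional algebra, isomorphic to $\cN'\cap\cM_1$ and closed under the $\tau$-adjoint $\Phi\mapsto\Phi^*$; see \cite[Section 3]{WZ25}. Note that $\bE_\cN(ax)=\bE_\cN(xa)$ for $a\in\cN'\cap\cM$.

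Throughout, $\Phi_t=e^{-t\cL}$ is a semigroup of unital completely positive $\cN$-bimodule maps. We assume that it has a faithful normal invariant state and is relatively ergodic, that is, $\Ker\cL=\cN$. Every quantum Markov semigroup on a matrix algebra with a faithful invariant state is of this kind, with $\cN$ its fixed-point algebra.

The limit $\bE=\lim_{t\to\infty}\frac1t\int_0^t\Phi_s\,ds$ is a faithful conditional expectation onto $\cN$, and $\bE\cL=\cL\bE=0$. The element $h=\bE^*(1)$ is positive, injective and lies in the finite-dimensional algebra $\cN'\cap\cM$, so it is invertible. Bimodularity gives
\[
\bE(x)=\bE_\cN(hx),\qquad\bE^*(x)=h\,\bE_\cN(x),\qquad\bE_\cN(h)=1.
\]
We call the elements of $h\cN=\Ker\cL^*$ \emph{stationary}. The index of $\bE$ is
\[
C=\min\{c:\ c\,\bE-\id\text{ is completely positive}\}<\infty.
\]
Thus $x\le C\,\bE^*(x)$ for $x\ge0$. For the $\lambda$-extensions of \cite{WZ25}, $C\le[\cM:\cN]=\lambda^{-1}$ if $h=1$.

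\subsection{Spectral Gaps}

The map $\bE$ is the orthogonal projection onto $\cN$ for both inner products
\[
\langle x,y\rangle_{\mathrm{GNS}}=\tau(hx^*y),\qquad\langle x,y\rangle_{\mathrm{KMS}}=\tau(h^{1/2}x^*h^{1/2}y).
\]
For each of them, the gap is the largest $\gamma$ such that
\[
\re\langle x,\cL x\rangle\ge\gamma\|x-\bE x\|^2,\qquad x\in\cM,
\]
and symmetry means that $\cL$ is self-adjoint. One has $0\le\gG\le\gK$ \cite{Wir26}. GNS symmetry is equivalent to KMS symmetry together with commutation with the maps $x\mapsto h^{z}xh^{-z}$, $z\in\bC$ (see \cite{CM17,WZ25}). In that case the two gaps coincide.

Write $\Gamma(x)=\frac12\bigl(x^*\cL(x)+\cL(x^*)x-\cL(x^*x)\bigr)\ge0$ for the gradient form. Then $\re\langle x,\cL x\rangle_{\mathrm{GNS}}=\tau(h\Gamma(x))$. Replacing $x$ by $xz$ with $z\in\cN$, we get
\begin{equation}\label{eq:gap}
\tau(\sigma\Gamma(x))\ge\gG\,\tau(\sigma|x-\bE x|^2)\quad\text{for all stationary }\sigma=zhz^*.
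\end{equation}

\subsection{Relative Entropy}

A \emph{density} is a positive invertible element of $\cM$. All our entropy inequalities are homogeneous, so we do not normalize. Put
\[
S(x)=-\tau(x\log x),\qquad H(x\|y)=\tau(x\log x-x\log y).
\]
We use the joint convexity of $H$ and its monotonicity under trace-preserving completely positive maps \cite{OP93}.

For a density $D$ we always write
\[
\sigma=\bE^*(D),\qquad\delta=D-\sigma.
\]
Since $\bE_\cN(\delta)=0$ and $\log\sigma-\log h\in\cN$,
\begin{equation}\label{eq:HS}
H(D\|\sigma)=S(\sigma)-S(D)-\tau(\delta\log h).
\end{equation}
The entropy production is
\[
\cI(D)=-\frac{d}{dt}\Big|_{t=0}H(\Phi_t^*D\|\sigma)=\tau\bigl(D\,\cL(\log D-\log h)\bigr).
\]
Let $\alpha$ be the largest constant with $2\alpha H(D\|\sigma)\le\cI(D)$ for all densities. Equivalently, $H(\Phi_t^*D\|\sigma)\le e^{-2\alpha t}H(D\|\sigma)$ for all $D$ and $t\ge0$. The constant $\alpha_c$ is the infimum of $\alpha$ over the semigroups $\id\otimes\Phi_t$ on the inclusions $M_k(\cN)\subset M_k(\cM)$. These amplifications have the same index, gaps and symmetries as $\Phi_t$.

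\section{Regularization of Densities}\label{sec:reg}

For a density $D$, set
\[
m=\bE_\cN(h^{1/4}D^{1/2}h^{1/4}),\quad n=h^{1/2}m,\quad y=D^{1/2}-n,\quad\nu=\bE^*(y^2).
\]
The elements $n$ and $y$ are self-adjoint, and $\bE_\cN(h^{1/2}y)=0$. Hence
\begin{equation}\label{eq:orth}
\bE^*(wy)=\bE^*(yw)=0\quad\text{for }w\in h^{1/2}\cN,\qquad\sigma=n^2+\nu.
\end{equation}
We call $\nu$ the conditional variance of $D^{1/2}$, and put
\[
V(D)=\tau(\nu)=\tau(D)-\tau(m^2).
\]
On $M_2(\cM)$ we use the trace $\Tr\otimes\tau$.

\begin{lemma}\label{lem:det}
Suppose that $n=n^*$ and $\nu\ge0$ are arbitrary elements of $\cM$, and $a>0$. Put $A=a\nu$, $B=\nu+A$ and
\[
G=\begin{pmatrix}n^2+\nu&nA^{1/2}\\A^{1/2}n&A\end{pmatrix}\ge0.
\]
Then $S(G)-S(n^2+B)\le\bigl((1+a)\log(1+a)-a\log a\bigr)\tau(\nu)$.
\end{lemma}

\begin{proof}
Let $\ell(x)=\tau(\log(1+x))$ for $x\ge0$. This functional is increasing, and $\ell(x^*x)=\ell(xx^*)$. The Schur complement of $1+A$ in $1+G$ is $1+\nu+n(1+A)^{-1}n$. By multiplicativity of the Fuglede--Kadison determinant \cite{FK52},
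\[
\ell(G)=\ell(A)+\ell(\nu)+\ell\bigl(|(1+A)^{-1/2}n(1+\nu)^{-1/2}|^2\bigr).
\]
Let $t=a/(1+a)$. Bernoulli's inequality gives $1+A\ge(1+B)^t$ and $1+\nu\ge(1+B)^{1-t}$. Applying these one at a time, we see that the last term is at most $\psi(t)$, where
\[
\psi(z)=\ell(|X(z)|^2),\qquad X(z)=(1+B)^{-z/2}\,n\,(1+B)^{-(1-z)/2}.
\]
The function $X$ is holomorphic, so
\[
\partial_{\bar z}\partial_z\psi=\tau\bigl((1+X^*X)^{-1}(X')^*(1+XX^*)^{-1}X'\bigr)\ge0.
\]
An imaginary shift of $z$ conjugates $X(z)$ by a unitary. Thus $\psi$ depends only on $\re z$, and it is convex on $\bR$. Since $X(1)=X(0)^*$,
\[
\psi(t)\le\psi(0)=\ell(n^2+B)-\ell(B).
\]
We have proved that
\begin{equation}\label{eq:det}
\ell(G)+\ell(B)\le\ell(A)+\ell(\nu)+\ell(n^2+B).
\end{equation}

Apply \eqref{eq:det} to $n/\sqrt r$ and $\nu/r$, and integrate over $0<r<R$. For $x\ge0$,
\[
\int_0^R\ell(x/r)\,dr=(1+\log R)\tau(x)+S(x)+o(1),\qquad R\to\infty.
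\]
The arguments on the two sides of \eqref{eq:det} have the same total trace. So \eqref{eq:det} holds with $S$ in place of $\ell$. The identity $S(c\nu)=cS(\nu)-c\log c\;\tau(\nu)$ now gives the claim.
\end{proof}

\begin{theorem}[Regularization]\label{thm:reg}
Suppose that $D$ is a density and $0<\eps<1$. Put $a=C\eps^{-2}-1$, $D'=D+a\nu$ and $\sigma'=\bE^*(D')=\sigma+a\nu$. Then
\begin{enumerate}
\item $(1-\eps)\sigma'\le D'\le(1-\eps)^{-1}\sigma'$;
\item $\cI(D')\le\cI(D)$;
\item $H(D\|\sigma)\le H(D'\|\sigma')+\bigl(1+\log(C/\eps^2)\bigr)V(D)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We have $\sigma'=n^2+C\eps^{-2}\nu$, $y^2\le C\nu$, and
\[
(1-\eps)n^2-(\eps^{-1}-1)y^2\le(n+y)^2\le(1-\eps)^{-1}n^2+\eps^{-1}y^2.
\]
Add $a\nu$. The claim follows because $a-C(\eps^{-1}-1)\ge(1-\eps)C\eps^{-2}$ and $a+C\eps^{-1}\le(1+\eps)C\eps^{-2}$.

(2) Let $A$ be a stationary density, and put
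\[
\Sigma(D,A)=S(D)+S(A)-S(D+A)=-H(D\|D+A)-H(A\|D+A).
\]
By \eqref{eq:HS},
\begin{equation}\label{eq:loss}
H(D\|\sigma)-H(D+A\|\sigma+A)=\Sigma(\sigma,A)-\Sigma(D,A).
\end{equation}
Since $\Phi_t^*A=A$, monotonicity of $H$ shows that $\Sigma(\Phi_t^*D,A)$ is nondecreasing in $t$. Differentiating \eqref{eq:loss} along the semigroup gives $\cI(D+A)\le\cI(D)$. Take $A=a\nu+\eta h$ and let $\eta\downarrow0$.

(3) With $A$ a stationary density, consider
\[
G_0=\begin{pmatrix}D&D^{1/2}A^{1/2}\\A^{1/2}D^{1/2}&A\end{pmatrix}.
\]
It has the form $ww^*$ for a column $w$ with $w^*w=D+A$. Hence $S(G_0)=S(D+A)$ and $\Sigma(D,A)=H(G_0\|D\oplus A)$. Since $A^{1/2}\in h^{1/2}\cN$, \eqref{eq:orth} gives
\[
G:=(\id\otimes\bE^*)(G_0)=\begin{pmatrix}n^2+\nu&nA^{1/2}\\A^{1/2}n&A\end{pmatrix}.
\]
By monotonicity, $\Sigma(D,A)\ge H(G\|\sigma\oplus A)=S(\sigma)+S(A)-S(G)$. So the quantity \eqref{eq:loss} is at most $S(G)-S(\sigma+A)$. By norm continuity this remains true for $A=a\nu$. Now apply Lemma \ref{lem:det} and the bound $(1+a)\log(1+a)-a\log a\le1+\log(1+a)$.
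\end{proof}

\section{Entropy Production}\label{sec:ep}

\subsection{The GNS Gap}

We use the quadratic forms of Lesniewski and Ruskai \cite{LR99}. They were linked to the GNS gap in \cite{GG26b}, and the Taylor formula \eqref{eq:taylor} below is used in \cite{GR22}. For a density $\omega$ and $s\in[0,1]$, put
\[
J_\omega x=s\omega x+(1-s)x\omega,\qquad\|x\|_\omega^2=\tau(x^*J_\omega x)=s\tau(\omega xx^*)+(1-s)\tau(\omega x^*x).
\]
We suppress $s$ from the notation. The operator $J_\omega$ is invertible on $\cM$. On $L^2(\cM,\tau)$ it is positive and increasing in $\omega$. For $u\in[0,1]$ let
\[
D_u=\sigma+u\delta,\qquad x_u=J_{D_u}^{-1}\delta,\qquad q(u)=\tau(\delta x_u)=\|x_u\|_{D_u}^2.
\]

\begin{lemma}\label{lem:formula}
For every density $D$,
\begin{align}
H(D\|\sigma)&=\int_0^1\!\!\int_0^1(1-u)\,q(u)\,du\,ds,\label{eq:taylor}\\
\cI(D)&=2\int_0^1\!\!\int_0^1(1-u)\,\tau\bigl(D_u\,[s\Gamma(x_u^*)+(1-s)\Gamma(x_u)]\bigr)\,du\,ds.\label{eq:ep}
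\end{align}
\end{lemma}

\begin{proof}
Since $\int_0^1(sa+(1-s)b)^{-1}ds=\frac{\log a-\log b}{a-b}$, the derivative of the logarithm at $\omega$ is $\int_0^1J_\omega^{-1}ds$. So $u\mapsto H(D_u\|\sigma)$ has second derivative $\int_0^1q(u)\,ds$. This function and its first derivative vanish at $0$, which proves \eqref{eq:taylor}.

Along the semigroup, both $D_u$ and $\delta$ evolve by $\Phi_t^*$. With $x=x_u$,
\[
-\frac{dq}{dt}\Big|_{t=0}=2\re\tau(\delta\,\cL(x^*))-s\tau(D_u\cL(xx^*))-(1-s)\tau(D_u\cL(x^*x)).
\]
Substituting $\delta=sD_ux+(1-s)xD_u$ gives \eqref{eq:ep}.
\end{proof}

\begin{proposition}\label{prop:gns}
Suppose that $D$ is a density.
\begin{enumerate}
\item If $c\sigma\le D\le c^{-1}\sigma$ with $0<c\le1$, then $\cI(D)\ge2c^2\gG H(D\|\sigma)$.
\item In general, $\bigl(\frac32+\log(C+1)\bigr)\cI(D)\ge2\gG H(D\|\sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $s$, and write $x=x_u$ and $z=\bE x$. Since $\bE_\cN(\delta)=0$, the element $x$ is orthogonal to $\cN$ for $\|\cdot\|_{D_u}$.

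(1) We have $c\sigma\le D_u\le c^{-1}\sigma$. By \eqref{eq:gap}, the trace in \eqref{eq:ep} is at least
\[
c\gG\|x-z\|_\sigma^2\ge c^2\gG\|x-z\|_{D_u}^2\ge c^2\gG\,q(u).
\]

(2) Since $D_u\ge(1-u)\sigma$, \eqref{eq:gap} and \eqref{eq:ep} give
\[
\cI(D)\ge2\gG\int_0^1\Lambda\,ds,\qquad\Lambda=\int_0^1(1-u)^2\|x_u-\bE x_u\|_\sigma^2\,du.
\]
Orthogonality to $z$ reads $u\langle z,x\rangle_D+(1-u)\|z\|_\sigma^2=0$. As $\|z\|_D=\|z\|_\sigma$, it follows that $(1-u)\|z\|_\sigma\le u\|x\|_D$. Let $f(u)=u(1-u)q(u)$. From $q=u\|x\|_D^2+(1-u)\|x\|_\sigma^2$ and $q'=\|x\|_\sigma^2-\|x\|_D^2$ we obtain
\[
f'(u)=(1-u)^2\|x\|_\sigma^2-u^2\|x\|_D^2\le(1-u)^2\|x-z\|_\sigma^2.
\]
Hence $f\le\Lambda$ on $[0,1]$. With $u_0=1/(C+1)$, this gives
\[
\int_{u_0}^1(1-u)q(u)\,du\le\Lambda\log(C+1).
\]
For $u\le u_0$, the inequality $\delta\le(C-1)\sigma$ implies $D_{u_0}\le\frac{1+(C-1)u_0}{1+(C-1)u}D_u$. Therefore
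\[
(1-u)q(u)\le\frac{1-u}{1+(C-1)u}\cdot2(1-u_0)q(u_0).
\]
The fraction is convex in $u$, with values $1$ at $0$ and $\frac12$ at $u_0$. So the integral over $[0,u_0]$ is at most $\frac32f(u_0)\le\frac32\Lambda$. Now use \eqref{eq:taylor}.
\end{proof}

\subsection{The KMS Gap}

Holomorphic functions like the one in the next proof go back to Kastoryano and Temme \cite{KT13}. Gao and Wang \cite{GW26} used them to compare $\cI(D)$ with the KMS energy of $D^{1/2}$, with constant $\pi/2$ in general and $\pi$ under KMS symmetry; see also \cite{Wan26}. For matrix algebras, the case $\theta=\pi$ below is thus due to them, and $\theta=4$ is the known strong regularity of GNS symmetric semigroups. We obtain $2$ in place of $\pi/2$ by using the gap on the whole line $\re z=\frac12$.

\begin{proposition}\label{prop:kms}
For every density $D$ we have $\cI(D)\ge\theta\gK V(D)$, with $\theta$ as in \eqref{eq:theta}.
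\end{proposition}

\begin{proof}
Put $\xi_z=h^{-z/2}D^zh^{-z/2}$ and
\[
\phi_r(z)=\tau\bigl(h^{1/2}\xi_{1-z}h^{1/2}\Phi_r(\xi_z)\bigr),\qquad F(z)=-\partial_r\phi_r(z)\big|_{r=0}.
\]
The function $F$ is entire, bounded on vertical strips and real on $\bR$. Moreover $F(0)=0$, $F'(0)=\cI(D)$ and $\phi_0\equiv\tau(D)$.

For $z=it$, the element $\xi_z$ is unitary and $h^{1/2}\xi_{1-z}h^{1/2}$ has $L^1$-norm $\tau(D)$. Thus $|\phi_r(it)|\le\tau(D)$, and $\re F(it)\ge0$.

For $z=\frac12+it$ we have $\xi_{1-z}=\xi_z^*$. So $F(z)=\langle\xi_z,\cL\xi_z\rangle_{\mathrm{KMS}}$ and $\|\xi_z\|_{\mathrm{KMS}}^2=\tau(D)$. Let $b=\bE\xi_z$ and $w_t=D^{1/4+it}h^{1/4-it}$. Then $\bE_\cN(w_t^*w_t)=m$ for all $t$, and $\bE_\cN(w_0^*w_t)=b$. Hence both matrices $\left(\begin{smallmatrix}m&\pm b\\\pm b^*&m\end{smallmatrix}\right)$ are positive. Their product has nonnegative trace, so $\|b\|_{\mathrm{KMS}}^2=\tau(b^*b)\le\tau(m^2)$. Consequently
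\begin{equation}\label{eq:midline}
\re F(\tfrac12+it)\ge\gK V(D),\qquad t\in\bR.
\end{equation}
The maximum principle gives $\re F(z)\ge2\gK V(D)\re z$ for $0\le\re z\le\frac12$. Thus $F'(0)\ge2\gK V(D)$.

Under KMS symmetry, $F(1-z)=F(z)$. The Poisson formula for the unit strip gives, for $0<x<1$,
\[
F(x)=\int_\bR\frac{\sin\pi x\,\cosh\pi t}{\cosh^2\pi t-\cos^2\pi x}\re F(it)\,dt\ge\sin\pi x\int_\bR\frac{\re F(it)}{\cosh\pi t}\,dt.
\]
The last integral is $F(\frac12)$. So $F'(0)\ge\pi F(\frac12)$, and \eqref{eq:midline} applies.

Under GNS symmetry, $\Phi_r$ also commutes with conjugation by powers of $h$. For real $v,w$, with $a_v=D^vh^{-v}$ and $b_v=h^vD^{1/2-v}$, this gives
\[
\phi_r(v+w)=\tau\bigl(b_v^*\,\Phi_r(a_v^*a_w)\,b_w\bigr).
\]
By complete positivity this kernel is positive semidefinite, so the even derivatives of $\phi_r$ are nonnegative on $\bR$. Hence
\[
F(z)=F(\tfrac12)-\sum_{k\ge1}c_k(2z-1)^{2k},\qquad c_k\ge0.
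\]
Since $F(0)=0$, we conclude that $F'(0)=\sum_k4kc_k\ge4F(\frac12)$.
\end{proof}

\section{Logarithmic Sobolev and Talagrand Inequalities}\label{sec:main}

\subsection{Logarithmic Sobolev Inequality}

\begin{theorem}[Complete Logarithmic Sobolev Inequality]\label{thm:main}
Suppose that $\{\Phi_t\}_{t\ge0}$ is a relatively ergodic bimodule quantum Markov semigroup with a faithful normal invariant state, and let $\theta$ be as in \eqref{eq:theta}. Then for all $0<\eps<1$, with the convention $1/0=\infty$,
\[
\frac1{\gG}\le\frac1{\alpha_c}\le\frac{1}{(1-\eps)^2\gG}+\frac2\theta\cdot\frac{1+\log(C/\eps^2)}{\gK}.
\]
In addition,
\begin{equation}\label{eq:gnsonly}
\frac1{\alpha_c}\le\frac{\frac32+\log(C+1)}{\gG}.
\end{equation}
\end{theorem}

\begin{proof}
For the upper bounds we may assume $\gG>0$. Theorem \ref{thm:reg}(1),(2) and Proposition \ref{prop:gns}(1) give
\[
2(1-\eps)^2\gG\,H(D'\|\sigma')\le\cI(D')\le\cI(D).
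\]
Insert this and Proposition \ref{prop:kms} into Theorem \ref{thm:reg}(3). This proves the first upper bound for $1/\alpha$, and Proposition \ref{prop:gns}(2) proves the second. Both apply unchanged to every amplification.

For the lower bound, let $\bE x=0$ and $b=hx^*$. For $\eta>0$ and small real $r$, consider the density
\[
\begin{pmatrix}h&rb\\rb^*&\eta h\end{pmatrix}\in M_2(\cM),
\]
whose equilibrium is $h\oplus\eta h$. The terms of order $r^2$ in $2\alpha_cH\le\cI$ give
\[
\alpha_c\,\tau(b^*T_\eta b)\le\re\tau\bigl(\cL^*(b^*)\,T_\eta b\bigr),\qquad T_\eta b=\int_0^\infty(h+t)^{-1}b\,(\eta h+t)^{-1}dt.
\]
As $\eta\downarrow0$, $T_\eta b/\log(1/\eta)\to h^{-1}b=x^*$. Hence $\alpha_c\|x\|_{\mathrm{GNS}}^2\le\re\langle x,\cL x\rangle_{\mathrm{GNS}}$.
\end{proof}

Under GNS symmetry, the choice $\eps=\frac14$ gives
\begin{equation}\label{eq:sym}
\alpha_c\ge\frac{2\gG}{8+\log C}.
\end{equation}
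As $C\to\infty$, this is four times the rate stated in \cite{GJLL}. For trace-symmetric semigroups it is twice the rate in \cite{LWW26b}.

\begin{remark}
The inequality $\alpha_c\le\gG$ and the leading term of \eqref{eq:gnsonly} were proved in \cite{LWW26b} for trace-preserving semigroups on factors. For the criterion by the GNS gap in finite dimensions, see \cite{GG26a}.
\end{remark}

\subsection{Bimodule GNS Symmetry}

In this subsection the inclusion is a $\lambda$-extension, and we use the notation of \cite[Section 6]{WZ25}. Bimodule GNS symmetry means that the Fourier multiplier of $\cL$ satisfies $\overline{\widehat\cL}=\widehat\cL\,\overline{\widehat\Delta}$ for a strictly positive $\widehat\Delta\in\cM'\cap\cM_2$ with $\widehat\Delta e_2=e_2$. It is shown there that this implies $\Ker\Gamma=\Ker\cL$, where $\Ker\Gamma=\{x:\Gamma(x)=0\}$.

\begin{corollary}\label{cor:bimodule}
We have $\alpha_c>0$ if and only if $\Ker\Gamma=\cN$. In particular, $\alpha_c>0$ for every relatively ergodic bimodule GNS symmetric semigroup.
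\end{corollary}

\begin{proof}
We argue as in \cite[Lemma 3.3]{LWW26b}. The GNS real part of $\cL$ is the bimodule map $x\mapsto\frac12(\cL(x)+\cL^*(xh)h^{-1})$. It lies in a finite-dimensional algebra, so its spectrum is finite and its spectral projections preserve $\cM$. Its kernel in $\cM$ is $\Ker\Gamma$. Hence $\gG>0$ exactly when $\Ker\Gamma=\cN$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}
The inequalities of \cite{WZ25} are written for $H(D\|D_\Delta)-H(\sigma\|D_\Delta)$, where the hidden density $D_\Delta$ may depend on $D$. If it does not, the gradient flow formula of \cite{WZ25} at $D=D_\Delta$ shows that $D_\Delta$ is stationary. Then \eqref{eq:HS} shows that this difference equals $H(D\|\sigma)$, and their constant $\beta$ is a lower bound for our $\alpha$. We use the equilibrium density $\sigma$ in all cases, and make no claim about a reference density that moves along the flow.
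\end{remark}

We recall the transport metric of \cite{WZ25}. Write $\widehat\cL_0\widehat\Delta^{-1/2}=\sum_j\omega_jp_j$ with $\widehat\Delta p_j=\mu_jp_j$. The $\mu_j$ occur in reciprocal pairs. Let
\[
\nabla x=\lambda^{-1/4}\bigl(\omega_j^{1/2}[x,\mathfrak F^{-1}(p_j)]\bigr)_j,\qquad(\K_DX)_j=\int_0^1\mu_j^{s-1/2}D^sX_jD^{1-s}\,ds,
\]
and let $\Div$ be the adjoint of $\nabla$. The distance $d$ is the length metric of
\[
\|\dot D\|^2=\inf\bigl\{\langle X,\K_DX\rangle:\ \dot D=\tfrac12\Div\K_DX\bigr\}.
\]
By the formula for $\partial^*\partial$ in \cite[Section 5.2]{WZ25}, the map $\cJ=\frac12\Div\nabla$ generates a $\tau$-symmetric bimodule quantum Markov semigroup. Its kernel is $\Ker\nabla=\Ker\Gamma=\cN$, so its gap $\gamma_0$ is positive.

\begin{theorem}[Talagrand Inequality]\label{thm:talagrand}
Suppose that $\{\Phi_t\}_{t\ge0}$ is relatively ergodic and bimodule GNS symmetric with respect to $\widehat\Delta$. Let $\kappa=\|h\|\|h^{-1}\|$, so that $\kappa=1$ for irreducible inclusions. Then for every density $D$,
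\[
d(D,\sigma)\le\bigl(\sqrt\kappa+\sqrt{\kappa-1}\bigr)\|\widehat\Delta\|^{1/4}\sqrt{\frac{2(8+\log[\cM:\cN])}{\gamma_0}\,H(D\|\sigma)}.
\]
\end{theorem}

\begin{proof}
Put $B=\|h\|\bE_\cN(D)$ and $P=B+\delta$. Then $\sigma\le B\le\kappa\sigma$, $P\ge D$ and $\bE_\cN(P)=B$. Joint convexity gives $H(P\|B)\le H(D\|\sigma)$.

Let $P_t=e^{-t\cJ}P$, $H_t=H(P_t\|B)$ and $I_t=-\dot H_t$. By \eqref{eq:sym}, $I_t\ge2\alpha_0H_t$ with $\alpha_0=2\gamma_0/(8+\log[\cM:\cN])$. As in Otto and Villani \cite{OV00},
\[
\int_0^\infty\sqrt{2I_t}\,dt\le\int_0^\infty\frac{-\dot H_t}{\sqrt{\alpha_0H_t}}\,dt\le2\sqrt{H(D\|\sigma)/\alpha_0}.
\]

Let $w_k=(1-\kappa^{-1})^k$, $c_k=w_k/\kappa$ and $D^{(k)}=D-w_k\delta$, so that $D^{(0)}=\sigma$. The path $\rho_t=D^{(k)}+c_k(P_t-B)$, $0\le t\le\infty$, joins $D^{(k+1)}$ to $D^{(k)}$. Since $D^{(k)}\ge w_k\sigma\ge c_kB$, we have $\rho_t\ge c_kP_t$.

Let $\K^0$ denote $\K$ with every $\mu_j$ replaced by $1$. Operator monotonicity of fractional powers gives $\K_{\rho_t}\ge\|\widehat\Delta\|^{-1/2}c_k\K^0_{P_t}$. Also $\dot\rho_t=-\frac12c_k\Div\nabla P_t$ and $\nabla P_t=\K^0_{P_t}\nabla\log P_t$. Therefore
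\[
\|\dot\rho_t\|^2\le c_k^2\langle\nabla P_t,\K_{\rho_t}^{-1}\nabla P_t\rangle\le c_k\|\widehat\Delta\|^{1/2}\langle\nabla P_t,\nabla\log P_t\rangle=2c_k\|\widehat\Delta\|^{1/2}I_t.
\]
Sum the lengths of these paths, using $\sum_k\sqrt{c_k}=\sqrt\kappa+\sqrt{\kappa-1}$. Finally, $\delta$ lies in $\cJ(\cM)$, so the segment from $D^{(k)}$ to $D$ has length $O(w_k)$, which tends to $0$.
\end{proof}

\section{Optimality of the Constants}\label{sec:sharp}

The coefficient of $1/\gG$ in \eqref{eq:main} cannot be taken below $1$, even under KMS symmetry and with an arbitrary function of $C$ in the second term. Indeed, \cite{LWW26a} gives a KMS symmetric generator $\cL$ on a matrix algebra with $\cN=\bC$ and $\alpha_c=0$. It has $\gG=0<\gK$. The generators $\cL+\eta(\id-\bE)$ then have fixed index, KMS gap bounded below, and $\alpha_c\le\gG=\eta$. The rest of this section concerns the coefficient of $\log C$.

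\begin{theorem}[Optimality]\label{thm:sharp}
Suppose that $\theta\in\{2,\pi,4\}$ and $\theta'>\theta$. There exist $\gamma>0$ and a sequence of semigroups on finite-dimensional algebras, with $\cN=\bC$, such that
\[
C\to\infty,\qquad\inf\gG>0,\qquad\gK\ge\gamma,\qquad\limsup2\alpha\log C<\theta'\gamma.
\]
They are bimodule GNS symmetric if $\theta=2$, KMS symmetric if $\theta=\pi$, and GNS symmetric if $\theta=4$. Hence for no constant $b$ does
\[
\frac1\alpha\le\frac b{\gG}+\frac2{\theta'}\cdot\frac{b+\log C}{\gK}
\]
hold throughout the corresponding class.
\end{theorem}

\subsection{Cycles}

\begin{proof}[Proof of Theorem \ref{thm:sharp} for $\theta=2$]
For large $k$ put $M=k^2$ and $p=e^{-k}$. Define a probability $\mu$ on $\{0,\dots,M\}$ by $\mu_M=p$ and $\mu_j=p/M^2$ for $0<j<M$. The chain that jumps from $j$ to $j-1$ modulo $M+1$ at rate $p/\mu_j$ preserves $\mu$. Its index is $C=M^2/p$, so $\log C\sim k$. By the Cauchy--Schwarz inequality,
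\[
\sum_j\mu_j|g_j-g_0|^2\le p|g_M-g_0|^2+p\sum_{j=1}^M|g_j-g_{j-1}|^2=2\re\langle g,\cL g\rangle_\mu.
\]
So both gaps are at least $\gamma=\frac12$.

Let $D$ be the density of the measure $f\mu$, where $f_j=e^{2(j-M)/k}$. Then $f_0=p^2$, $\mu(f)\sim p$ and $\mu(f\log f)=o(p)$. Hence $H(D\|\sigma)\sim kp$. The jump from $0$ to $M$ contributes a negative term to $\cI(D)=\mu(f\cL\log f)$, so
\[
\cI(D)\le\frac{2p}k\sum_{j=1}^Mf_j\sim p.
\]
Thus $\limsup2\alpha\log C\le1=2\gamma$.

Now add $\eta_k(\id-\bE)$ to the generator, with $\eta_k>0$ so small that $\cI(D)$ changes by $o(p)$. All rates become positive, and the gaps do not decrease. For $\bC\subset\bC^{M+1}$, Fourier multipliers are matrices under the entrywise product, and the contragredient is the transpose \cite[Section 2]{WZ25}. So the semigroup is bimodule GNS symmetric, with $\widehat\Delta$ given by the ratios of opposite rates.
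\end{proof}

\subsection{Toeplitz Generators}

Fix $\beta>0$. On $M_K(\bC)$, with the unnormalized trace, let
\[
X=\mathrm{diag}(1,\dots,K),\qquad\sigma=e^{-4\beta X}/\Tr e^{-4\beta X}.
\]
The expectation $x\mapsto\Tr(\sigma x)1$ has index $C=\Tr\sigma^{-1}$ \cite[Proposition 2.1]{GG26b}, so $\log C\sim4\beta K$.

For a trigonometric polynomial $a(p)=\sum\hat a(k)e^{ikp}$, let $T(a)=(\hat a(j-k))_{j,k=1}^K$. A \emph{corner term} is a matrix of norm $O(K)$ whose nonzero entries have both indices within bounded distance of $\{1,K\}$. For example, $T(a)T(b)-T(ab)$ is a corner term of bounded norm.

Fix finitely many real trigonometric polynomials $a_l$. Put
\[
v_l(p)=a_l(p+i\beta),\quad w=\sum_l|v_l|^2,\quad\hat g_0(k)=\frac{\hat w(k)}{2\cosh\beta k},\quad g(p)=g_0(p+i\beta),
\]
so that $g+\bar g=w$ on $\bR$. Define
\[
W=\min_{p\in\bR}\Bigl(2g_0-\sum_la_l^2\Bigr)(p),\qquad u=\im\Bigl(g'-\sum_lv_l'\,\bar v_l\Bigr).
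\]
Let $U_l=T(v_l)=\sigma^{1/4}T(a_l)\sigma^{-1/4}$, and set
\[
N_{jk}=\frac{(\sum_lU_l^*U_l)_{jk}}{2\cosh\beta(j-k)},\qquad Y=\sigma^{1/4}N\sigma^{-1/4}.
\]
Then $Y+Y^*=\sum_lU_l^*U_l$. This is the usual choice of coherent term for KMS symmetry, as in \cite{CKG23}. The matrix $N-T(g_0)$ is a corner term of bounded norm. Let $P$ be a projection onto a fixed number of first and last coordinates that supports it, and fix $R\ge2\sup_K\|N-T(g_0)\|$. We consider the Markov generator $\cL=\cL_1+R\cL_2$, where
\[
\cL_1(x)=Y^*x+xY-\sum_lU_l^*xU_l,\qquad\cL_2(x)=\frac{Px+xP}2-\frac{\Tr(\sigma Px)}{\Tr(\sigma P)}P.
\]
The generator $\cL_2$ is GNS symmetric with respect to $\sigma$.

\begin{lemma}\label{lem:toeplitz}
Suppose that $W>0$.
\begin{enumerate}
\item $\cL$ is KMS symmetric with respect to $\sigma$, $\Ker\cL=\bC$, and $\gK\ge W$.
\item There are faithful states $D_K$, not depending on the $a_l$, such that $H(D_K\|\sigma)\sim\log C$ and $\cI(D_K)\to4\beta u(0)$.
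\end{enumerate}
\end{lemma}

\begin{proof}
(1) Under the isometry $x\mapsto\xi=\sigma^{1/4}x\sigma^{1/4}$ onto the Hilbert--Schmidt space, $\cL$ becomes the self-adjoint operator
\[
\xi\mapsto(N+\tfrac R2P)\xi+\xi(N+\tfrac R2P)-\sum_lT(a_l)\xi T(a_l)-R\,\Pi\xi,
\]
where $\Pi$ is the rank-one projection onto $\bC P\sigma^{1/2}$. We have $N+\frac R2P\ge T(g_0)$. The operator $\xi\mapsto T(g_0)\xi+\xi T(g_0)-\sum_lT(a_l)\xi T(a_l)$ is a compression of multiplication on $L^2(\mathbb T^2)$ by
\[
g_0(p)+g_0(p')-\sum_la_l(p)a_l(p')\ge W.
\]
So at most one eigenvalue of $\cL$ lies below $W$, and it is the eigenvalue $0$.

(2) Let $L=\lfloor K^{1/2}\rfloor$, $j_*=K-\lfloor K^{3/4}\rfloor$ and $f(j)=|j-j_*|/L$. Put
\[
B=L\,T(1-\cos)+f(X),\qquad D_K=e^{-B}/\Tr e^{-B}.
\]
Testing $B$ on the indicator of $\{j_*,\dots,j_*+L-1\}$ shows that $\Tr e^{-B}\ge e^{-2}$. The entropy of $D_K$ is at most $\log K$, so $\Tr(D_KB)\le2+\log K$. Both summands of $B$ are positive, hence
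\begin{equation}\label{eq:local}
\Tr\bigl(D_KT(1-\cos)\bigr)\to0,\qquad\Tr(D_KX)\sim K.
\end{equation}
The second relation gives $H(D_K\|\sigma)\sim4\beta K$.

Let $Z_s$ be the simple random walk on $\mathbb Z$ with jump rate $L$, started at $0$. The Feynman--Kac formula and Jensen's inequality give
\begin{align*}
(e^{-B})_{jj}&\le\mathbf E\,e^{-\int_0^1f(j+Z_s)ds}\le e^{-f(j)}\int_0^1\mathbf E\,e^{|Z_s|/L}\,ds\\
&\le2e^{L(\cosh(1/L)-1)}e^{-f(j)}=O(e^{-f(j)}).
\end{align*}
Within bounded distance of $\{1,K\}$ we have $f(j)\ge\frac12K^{1/4}$ for large $K$. So every corner term has expectation $o(1)$ in $D_K$.

Now $\cI(D_K)=\Tr(D_K\cL(4\beta X-B))$. The matrix $\cL_2(4\beta X-B)$ is a corner term. So is $\cL_1(L\,T(1-\cos))$, because $g+\bar g=w$. For the remaining terms, write
\[
\cL_1(x)=[Y^*,x]-\sum_l[U_l^*,x]U_l.
\]
The matrices $Y$ and $U_l$ have bounded entries and bandwidth, so $\|\cL_1(f(X))\|=O(1/L)$. Since $[T(a),X]=T(ia')$, the matrix $\cL_1(X)$ is, up to a corner term, Toeplitz with symbol $i\bar g'-i\sum_l\bar v_l'v_l=u$.

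For each $\eta>0$ there is $c_\eta$ with $|u(p)-u(0)|\le\eta+c_\eta(1-\cos p)$. As $T$ is a positive map, \eqref{eq:local} gives $\Tr(D_KT(u))\to u(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} for $\theta=4$]
Take $a_1=\cos$ and $a_2=\sin$, and call the resulting generator $\cL^{\mathrm{bd}}$. After a unitary recombination, its jumps $U_l$ are multiples of the shift and its adjoint, and $Y$ is diagonal. So it commutes with the modular group and is GNS symmetric. It is a quantum birth--death generator; such processes were used in \cite{GJLL} to show that the order $\log C$ is needed. Here $W=\cosh2\beta-1$ and $u=\sinh2\beta$. With $\gamma=W$, Lemma \ref{lem:toeplitz} gives
\[
\limsup2\alpha\log C\le4\beta u(0)=4\beta\coth\beta\cdot\gamma.
\]
This is less than $\theta'\gamma$ for small $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} for $\theta=\pi$]
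Take the single polynomial $a(p)=c_k(1-\cos p)^k$. Then
\[
w(p)=c_k^2(\cosh\beta-\cos p)^{2k},
\]
and we choose $c_k>0$ so that $\int_0^{2\pi}w=1$. As $k\to\infty$, $c_k^{1/k}\to(1+\cosh\beta)^{-1}$. Hence $a\to0$ uniformly on $\bR$, and $w\,dp$ converges to the sum of the unit masses at the odd multiples of $\pi$. Moreover $v=a(\cdot+i\beta)$ and $w$ tend to $0$ in $C^2[-1,1]$.

The Fourier transforms of $1/\cosh$ and $1/\sinh$ give
\begin{align*}
2g_0(p)&=\frac1{2\beta}\int_\bR\frac{w(p-t)}{\cosh(\pi t/2\beta)}\,dt,\\
\im g'(0)&=-\frac12\sum_jj\tanh(j\beta)\,\hat w(j)=\frac\pi{8\beta^2}\int_\bR\bigl(w(t)-w(0)\bigr)\frac{\cosh(\pi t/2\beta)}{\sinh^2(\pi t/2\beta)}\,dt.
\end{align*}
Put $b=\pi^2/(2\beta)$ and assume $\cosh b\ge2$. The second formula gives
\[
\lim_{k\to\infty}4\beta u(0)=\frac\pi\beta\sum_{j\ge0}\frac{\cosh((2j+1)b)}{\sinh^2((2j+1)b)}.
\]
The first integral converges uniformly in $p$. For $|p|\le\pi$ we keep only the masses at $\pm\pi$, and obtain
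\[
\liminf_{k\to\infty}W\ge\frac1{2\beta}\min_{|s|\le b}\Bigl(\frac1{\cosh(b-s)}+\frac1{\cosh(b+s)}\Bigr)=\frac1{\beta\cosh b}.
\]
Indeed, the sum equals $2c\cosh b/(\sinh^2b+c^2)$ with $c=\cosh s$. Its minimum is therefore at $s=0$ or $|s|=b$, and at $|s|=b$ it exceeds $1$.

The ratio of the two limiting expressions tends to $\pi$ as $\beta\downarrow0$. So we can fix $\beta$ and $k$ with $W>0$ and $4\beta u(0)<\theta'W$.

Finally, replace $\cL$ by $\cL+\eta\cL^{\mathrm{bd}}$ with the same $\beta$. This generator is KMS symmetric, with $\gK\ge W$ and $\gG\ge\eta(\cosh2\beta-1)$ for all large $K$. The entropy production is linear in the generator, and the states $D_K$ are the same for both summands. So Lemma \ref{lem:toeplitz} gives
\[
\limsup2\alpha\log C\le4\beta u(0)+4\beta\eta\sinh2\beta.
\]
For small $\eta>0$ this is less than $\theta'W$, and we take $\gamma=W$.
\end{proof}

\begin{remark}
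Only the leading coefficients in \eqref{eq:main} are shown to be optimal. The inclusions used above are reducible, and we do not know the best coefficient of $\log C$ among irreducible subfactors.
\end{remark}

\end{document}
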